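\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[Perfect knots without a grid]{Newton interpolation of symmetric polynomials without a grid. A classification of perfect knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Brief introduction}

This paper classifies solutions of Okounkov's extra vanishing problem for knots that need not come from a grid. Attach to every partition $\la$ with at most $n$ parts a knot $\wh\la=(\om_1(\la),\dots,\om_n(\la))$. The knots are \emph{perfect} if for each $\mu$ some symmetric polynomial of degree at most $|\mu|$ is non-zero at $\wh\mu$ and vanishes at $\wh\la$ unless $\mu\subset\la$.

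Two classifications are known, each for one prescribed form of the knots.
\begin{enumerate}
\item For \emph{grids}, $\om_i=f_i(\la_i)$, Okounkov \cite{Ok} found the factorial monomial, factorial Schur and interpolation Macdonald polynomials, together with degenerations.
\item For $\om_i=f_i(\la_i-\la_{i+1})$ and $n\ge3$, Korotkikh \cite{Ko} found the interpolation $q$-Whittaker polynomials and their elementary limit.
\end{enumerate}
Rains \cite{R} extended the problem in another direction, to pairs of grids, which we do not consider.

We let the coordinates be unknown functions of several parts of $\la$. Theorem~A lists, for $n\ge4$ and over any field, all perfect \emph{nested} knots. This class contains both (1) and (2). The list enlarges the factorial Schur and the $q$-Whittaker cases by uncountably many combinatorial types, while the Macdonald case turns out to be rigid.

Theorem~B concerns \emph{triangular} knots, for which $\om_i$ is an arbitrary function of $\la_i,\dots,\la_n$. This is the natural range of Sahi's inductive solution of the interpolation problem \cite{S}. Under two explicit genericity conditions, extra vanishing forces all coordinates except the first two to have the form (1) or (2). So the forms assumed in \cite{Ok,Ko} become conclusions.

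One might hope that the list of Theorem~A is complete, up to automorphisms, with no assumption on the knots. This is false for every $n\ge4$, as Appendix~A shows. We do not classify arbitrary perfect knots.

Okounkov's theorem and the existence of Korotkikh's polynomials are used as inputs. Korotkikh's classification is not used, and follows from Section~7. The theorems are stated in Section~4 and proved in Sections~5--8.

\section{General interpolation problem}

Let $\kk$ be a field. Partitions have at most $n$ parts, numbered from $1$, and $\la_{n+1}=0$. We write $e_k$ for the elementary symmetric polynomials.

\begin{defn}
A \emph{system} is a map $\la\mapsto\wh\la=(\om_1(\la),\dots,\om_n(\la))\in\kk^n$. It is \emph{perfect} if there are symmetric polynomials $P_\mu(x_1,\dots,x_n)$ such that
\begin{equation}\label{perf}
\deg P_\mu\le|\mu|,\qquad P_\mu(\wh\la)=0\ \text{ unless }\mu\subset\la,
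\end{equation}
and $P_\mu(\wh\mu)\ne0$.
\end{defn}

In a perfect system the knots are distinct, and the $P_\mu$ with $|\mu|\le d$ form a basis of the symmetric polynomials of degree at most $d$. Let $J$ be a set of partitions closed under passing to smaller ones. If $f=\sum c_\mu P_\mu$ vanishes at $\wh\la$ for all $\la\in J$, then $c_\mu=0$ for all $\mu\in J$, as one sees by evaluating at a minimal counterexample.

\begin{defn}
A system is \emph{triangular} if $\om_i(\la)=\om_i(\la_i,\dots,\la_n)$. We call $\om_i$ the $i$th \emph{row}. For a fixed \emph{tail} $\nu=(\la_{i+1},\dots,\la_n)$, we call $\om_i(j,\nu)$, $j\ge\nu_1$, a \emph{row sequence}. A triangular system is \emph{non-degenerate} if
\begin{equation}\label{nd}
\om_k(j,\la_{k+1},\dots,\la_n)\ne\om_i(\la)\qquad\text{for } i\le k,\quad \la_{k+1}\le j<\la_k .
\end{equation}
A system is \emph{nested} if $\om_i=\om_i(\la_i,\la_{i+1})$ and the sets
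\[
S_i[b,a]=\{\om_i(j,b): b\le j\le a\}
\]
satisfy $S_i[b+1,a]\subset S_i[b,a]$ for $i<n$.
\end{defn}

Systems of the forms (1) and (2) are nested. In a triangular system, the knots with $(\la_2,\dots,\la_n)=\nu$ lie on a line $\ell_\nu$ parallel to the $x_1$-axis. If the system is perfect, there are infinitely many of them, so
\begin{equation}\label{line}
P_\mu|_{\ell_\nu}=0\quad\text{unless}\quad(\mu_2,\dots,\mu_n)\subset\nu .
\end{equation}

\begin{lemma}\label{sahi}
In a non-degenerate triangular system, a symmetric polynomial $f$ of degree at most $d$ that vanishes at all $\wh\la$ with $|\la|\le d$ is zero. In particular, the system is perfect as soon as there are non-zero polynomials satisfying \eqref{perf}.
\end{lemma}

\begin{proof}
This is the argument of \cite{S} and \cite[Prop.~2.6]{Ok}. By induction on $n$, $f$ vanishes for $x_n=\om_n(0)$. So $f=f'\prod_i(x_i-\om_n(0))$. By \eqref{nd}, $f'$ vanishes at the remaining knots, and induction on $d$ gives $f'=0$.
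\end{proof}

\begin{lemma}\label{first}
Consider a non-degenerate triangular system. Suppose that for every $a$ there is a perfect triangular system with the same rows $2,\dots,n$ and the same set of knots with $\la_1\le a$. Then the given system is perfect.
\end{lemma}

\begin{proof}
For $\mu\neq\varnothing$ take $P_\mu$ from the system with $a=\mu_1-1$, and use \eqref{line} and Lemma~\ref{sahi}.
\end{proof}

\section{Examples of perfect systems}

\subsection{Grids}
By \cite[Main Theorem and Appendix~A]{Ok}, a non-degenerate grid $\om_i=\Omega(i,\la_i)$ in at least three variables is perfect if and only if $\Omega(i,j)$ has one of the forms
\begin{equation}\label{list}
\begin{gathered}
c_j,\qquad c_{j-i},\qquad a+bq^jt^i+cq^{-j}t^{-i},\\
\alpha+L+\gamma L^2,\qquad \alpha+\epsilon^j\epsilon'^{\,i}(\alpha'+L).
\end{gathered}
\end{equation}
Here $L=\beta j+\beta'i$, $\epsilon,\epsilon'=\pm1$, and the parameters may lie in an extension of $\kk$.

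Interchanging the knots of $\varnothing$ and $(1)$ preserves perfectness, since it changes only the constant term of $P_{(1)}$. It turns a grid into a nested system.

\subsection{Flag systems}
Choose subsets $Z(i,j)\subset\kk$, for $1\le i\le n$ and $j\ge0$, such that
\[
|Z(i,j)|=j+1+n-i,\qquad Z(i+1,j)\subset Z(i,j)\subset Z(i,j+1),
\]
and put $Z(n+1,0)=\varnothing$. Let $\om_i(\la)$ be the unique element of
\[
Z(i,\la_i)\setminus Z(i,\la_i-1)\ \text{ if }\la_i>\la_{i+1},\qquad
Z(i,\la_i)\setminus Z(i+1,\la_i)\ \text{ if }\la_i=\la_{i+1}.
\]
Equivalently, $S_i[b,a]=Z(i,a)\setminus Z(i+1,b)$. This system is nested and non-degenerate, and each knot has distinct coordinates. When $Z(i,j)$ depends only on $j-i$, it is the grid $c_{j-i}$.

Flag systems are perfect. Put $A_k(x)=\prod_{z\in Z(k,\mu_k-1)}(x-z)$ if $\mu_k>0$, and $A_k(x)=x^{n-k}$ otherwise. The factorial Schur polynomial
\[
P_\mu=\det[A_k(x_i)]\Big/\prod_{i<j}(x_i-x_j)
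\]
has degree $|\mu|$. If $\la_k<\mu_k$, then $A_l(\om_i(\la))=0$ for all $l\le k\le i$, so $P_\mu(\wh\la)=0$. Now apply Lemma~\ref{sahi}.

\subsection{String systems}
Let $\ph(z)=qz+r$ with $q\ne0$, let $a_1,\dots,a_n\in\kk$, and let $E$ be any set of positive integers. Put $p(a)=|E\cap[1,a]|$ and
\begin{equation}\label{string}
\om_i=\ph^{\la_i-\la_{i+1}}(a_i)\quad(i\ge2),\qquad
\om_1=\begin{cases}\ph^{-p(\la_1)}(a_1),&\la_1\in E,\\ \ph^{\la_1-\la_2-p(\la_1)}(a_1),&\la_1\notin E.\end{cases}
\end{equation}
The formula for $\om_1$ is equivalent to
\begin{equation}\label{stringS}
S_1[b,a]=\{\ph^{k-p(a)}(a_1):0\le k\le a-b\},
\end{equation}
so the system is nested. For $E=\varnothing$ these are Korotkikh's knots. He proved that they are perfect for generic complex $q,a_i$ \cite[Section~1.3 and Prop.~5.13]{Ko}; a translation removes $r$.

Every non-degenerate string system is perfect. For generic complex parameters this follows from \eqref{stringS} and Lemma~\ref{first}. In general, form the matrix of values of the monomial symmetric polynomials of degree at most $|\mu|$ at the knots with $|\la|\le|\mu|$. Replace the row of $\wh\mu$ by these polynomials themselves, and let $D_\mu(x)$ be the determinant. For generic parameters $D_\mu$ is proportional to $P_\mu$. Hence $D_\mu(\wh\la)=0$ for $\mu\not\subset\la$ is an identity in $\mathbb Z[q^{\pm1},r,a_1,\dots,a_n]$. In a non-degenerate specialization, $D_\mu(\wh\mu)\ne0$ by Lemma~\ref{sahi}.

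\section{Statement of the classification theorems}

\begin{thmA}
Let $n\ge4$. A nested system is perfect if and only if it is one of the following:
\begin{itemize}
\item[\bf G.] a non-degenerate grid \eqref{list}, possibly with the knots of $\varnothing$ and $(1)$ interchanged;
\item[\bf F.] a flag system;
\item[\bf S.] a non-degenerate string system.
\end{itemize}
\end{thmA}

\begin{thmB}
Let $n\ge5$, and consider a perfect triangular system such that
\begin{itemize}
\item[(D)] the rows $2,\dots,n$ take pairwise disjoint sets of values;
\item[(N)] for no row sequence $(z_j)$ of a row $i\ge3$ is $(z_{j+2}-z_j)^2$ independent of $j$.
\end{itemize}
Then either the rows $3,\dots,n$ form a grid \eqref{list}, or there is an affine map $\ph$ such that $\om_i=\ph^{\la_i-\la_{i+1}}(a_i)$ for all $i\ge3$.
\end{thmB}

Conditions (D) and (N) hold for the Macdonald and $q$-Whittaker knots with generic parameters. Appendix~A shows that Theorem~A fails for $n=3$. It also shows that in Theorem~B one can neither drop (D) nor include the first two rows. We do not know whether (N) can be dropped for large $n$.

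The ``if'' part of Theorem~A was proved in Section~3.

\section{Reductions of the proof}

Take the rows $i,\dots,k$ of a triangular system. Fix the tail $(\la_{k+1},\dots,\la_n)$ and an integer $c\ge\la_{k+1}$. The resulting system, indexed by $\la_i\ge\dots\ge\la_k\ge c$, is called a \emph{window at level $c$}. The following proposition extends Propositions 2.4, 2.7 and 5.2--5.5 of \cite{Ok}, by similar arguments.

\begin{prop}\label{win}
A perfect triangular system is non-degenerate, and all its windows are perfect. With suitable normalizations,
\begin{equation}\label{lead}
P_\mu=x_1^{\mu_1}P_{(\mu_2,\dots,\mu_n)}(x_2,\dots,x_n)+\text{terms of lower degree in }x_1 .
\end{equation}
Moreover, $P_\mu(x,\om_2(\mu),\dots,\om_n(\mu))$ vanishes at $x=\om_k(j,\mu_{k+1},\dots,\mu_n)$ whenever $\mu_{k+1}\le j<\mu_k$.
\end{prop}

\begin{proof}
Put $x_n=\om_n(0)$. The $P_\mu$ with $\mu_n=0$ then show that the knots with $\la_n=0$ form a perfect system in $n-1$ variables. A polynomial $P_\mu$ with $\mu_n>0$ vanishes at all these knots, so it is divisible by $\prod_i(x_i-\om_n(0))$. The quotients show that the window at level $1$ is perfect, and $P_\mu(\wh\mu)\neq0$ gives $\om_i(\mu)\ne\om_n(0)$. Iterating these two steps proves \eqref{nd}, the last assertion, and the perfectness of all windows with $i=1$.

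It remains to delete the first row. The rows $2,\dots,n$ form a non-degenerate system. Put $\nu=(\mu_2,\dots,\mu_n)$. By \eqref{line}, every coefficient of $P_\mu$ as a polynomial in $x_1$ vanishes at $\wh{\nu'}$ unless $\nu\subset\nu'$. The coefficient of $x_1^m$ has degree at most $|\mu|-m$, so it is zero for $m>\mu_1$ by Lemma~\ref{sahi}.

By counting, the $P_\mu$ with $\mu_1\le a$ therefore form a basis of the symmetric polynomials of degree at most $a$ in each variable. Taking the coefficient of $x_1^a$ maps this space onto the analogous space in $n-1$ variables, whose dimension is the number of $\mu$ with $\mu_1=a$. So the coefficient of $x_1^{\mu_1}$ in $P_\mu$ is non-zero. By Lemma~\ref{sahi} it serves as $P_\nu$.
\end{proof}

\begin{defn}
A non-degenerate triangular system has the \emph{exchange property} if, for all $\la$, $k$ and $\la_{k+1}\le j<\la_k$, replacing the $k$th coordinate of $\wh\la$ by $\om_k(j,\la_{k+1},\dots,\la_n)$ gives a knot $\wh\kappa$ with $\kappa\subset\la$.
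\end{defn}

Here necessarily $\kappa_k=j$ and $\kappa_i=\la_i$ for $i>k$. The property passes to windows. Nested systems have it: choose $\kappa_{k-1},\kappa_{k-2},\dots$ in turn, using $S_i[\la_{i+1},\la_i]\subset S_i[\kappa_{i+1},\la_i]$. In two variables it is equivalent to being nested.

\begin{prop}\label{exch}
If a perfect triangular system satisfies \textup{(D)}, then its rows $2,\dots,n$ have the exchange property.
\end{prop}

\begin{proof}
Let $\rho=(\la_2,\dots,\la_n)$ and $k\ge2$. Put $z=\om_k(j,\la_{k+1},\dots,\la_n)$ and $w=(z,\wh\rho\,)\in\ell_\rho$. We claim that the multiset $w$ contains the multiset $\wh\kappa$ for some $\kappa\subsetneq\rho$.

Suppose not. For each $\kappa\subsetneq\rho$, divide $\prod_{i=1}^n(T-x_i)$ by $\prod_{i=2}^n(T-\om_i(\kappa))$. Some coefficient of the remainder is a symmetric polynomial that vanishes on $\ell_\kappa$ but not at $w$. Let $f$ be the product of these polynomials. The expansion of $f$ involves no $P_\mu$ with $(\mu_2,\dots,\mu_n)\subsetneq\rho$. The $P_\mu$ with $(\mu_2,\dots,\mu_n)=\rho$ vanish at $w$ by Proposition~\ref{win}, and all others vanish at $w$ by \eqref{line}. Thus $f(w)=0$, a contradiction.

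By (D), and since $\wh\kappa\ne\wh\rho$, the knot $\wh\kappa$ is $\wh\rho$ with $\om_k(\rho)$ replaced by $z$.
\end{proof}

Now consider a perfect system with the exchange property, and let $v_j$ be the knot of $(1^j)$, $0\le j\le n$. For $j\ge1$, replacing the $j$th coordinate of $v_j$ by that of $v_0$ gives some $v_p$ with $p<j$. Join $v_j$ to $v_p$ by an edge $\ve_j$; we say that $\ve_j$ is \emph{attached} at $v_p$. This defines the \emph{tree} of the system.

If $v$ is an end of $\ve_j$, the \emph{pair} of $\ve_j$ at $v$ is $(a,b)\in\kk^2$, where $a$ and $b$ are the $j$th coordinates of $v$ and of the other end. A vertex is \emph{interior} if it is not a leaf.

\begin{lemma}\label{tree}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The pairs at a vertex have distinct first entries and lie on a line. The slope $\tau$ of this line is the same for all vertices.
\item[(b)] If $\tau\ne0$, there are constants $\tau',\sigma'$ such that
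\begin{equation}\label{cubic}
\tau'(a+a')=(1+\tau')e_1(v)-\sigma'
\end{equation}
whenever $a,a'$ are the first entries of two pairs at $v$. The tree is then a path or a star.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\ve_j$ and $\ve_k$ meet at $v$ and $j<k$, then $\ve_k$ is attached at $v$. The two first entries are $\om_j(1^k)$ and $\om_k(\varnothing)$, which differ by \eqref{nd}.

By \eqref{lead} we can write $P_{(2)}=\sum x_i^2+(1+\tau)e_2-\sigma e_1+\mathrm{const}$. This polynomial vanishes at all vertices. Let $s$ and $p$ be the values of $e_1$ and $e_2$ on the $n-1$ coordinates that are constant along an edge. Then
\begin{equation}\label{vieta}
a+b=\sigma-(1+\tau)s .
\end{equation}
Since $s=e_1(v)-a$, this reads $b-\tau a=\sigma-(1+\tau)e_1(v)$.

(b) By \eqref{lead}, a combination of $P_{(2,1)}$ and $P_{(2)}$ has the form $e_1e_2+ke_3+\alpha e_2+\alpha'e_1+\alpha''$. It vanishes at both ends of an edge, so
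\[
s(a+b)+s^2+(1+k)p+\alpha s+\alpha'=0 .
\]
By \eqref{vieta}, $\tau s^2=(1+k)p+(\alpha+\sigma)s+\alpha'$. Hence the constant coordinates of every edge form a zero of one polynomial $\sum x_i^2+(1+\tau')e_2-\sigma'e_1+\mathrm{const}$ in $n-1$ variables. For two edges at $v$, these zeros differ only in the entries $a$ and $a'$. So $a+a'=\sigma'-(1+\tau')(e_1(v)-a-a')$, which is \eqref{cubic}.

If three edges meet at a vertex, \eqref{cubic} forces $\tau'=0$. Then $e_1=\sigma'$ at all interior vertices. Adjacent vertices have different values of $e_1$, so there is only one interior vertex.
\end{proof}

\section{The two variables case}

By a \emph{conic} we mean a polynomial $\Psi(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho$, or its zero set. A \emph{$\Psi$-sequence} is a sequence of distinct elements with $\Psi(z_j,z_{j+1})=0$ for all $j$. These are the recurrent sequences of Terwilliger \cite[Section~11]{T}. They satisfy
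\[
\Psi(z_j,y)=(y-z_{j-1})(y-z_{j+1}),\qquad z_{j-1}+z_{j+1}=\beta z_j+\gamma,
\]
so four consecutive terms determine $\Psi$.

\begin{lemma}\label{conic}
Let $z$ and $w$ be $\Psi$-sequences.
\begin{enumerate}
\item[(a)] If both are infinite and every term of $w$ occurs in $z$, then $w_j=z_{j+o}$ for a constant $o$.
\item[(b)] $(z_{j-1}-w_j)(z_{j+1}-w_j)=(z_j-w_{j-1})(z_j-w_{j+1})$.
\item[(c)] A line through three points of $\Psi$ is a component. It is the graph of an affine map $\ph$ of slope $q\ne0$, and the other component has slope $1/q$. If $\ph^2\ne\mathrm{id}$, the other component is the graph of $\ph^{-1}$. In that case $z$ is a forward orbit, $z_{j+1}=\ph(z_j)$ for all $j$, or a backward one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Of two consecutive terms of $w$, one is a non-initial term $z_i$. The other is a root of $\Psi(z_i,y)$, hence equals $z_{i\pm1}$. Since $w$ is infinite and has distinct terms, it moves forward.

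(b) Both sides equal $\Psi(z_j,w_j)$.

(c) This follows from the form and the symmetry of $\Psi$. A change of direction would repeat a term.
\end{proof}

Consider a perfect nested system in two variables, with rows $g(b,c)$ and $y_c$. For each $m$ define $\xi_j=\xi_j^{(m)}$ by $S_1[j,m]=\{\xi_j,\dots,\xi_m\}$. The knots with $\la_1\le m$ are the points $(\xi_i,y_j)$ with $j\le i\le m$. We call the array $(\xi_j,y_j)_{0\le j\le m}$ the $m$th \emph{staircase}. By \eqref{nd}, $\xi_i\ne y_j$ for $i>j$.

\begin{prop}\label{stair}
For each $m\ge1$ there is a number $\tau$, the \emph{slope} of the staircase, such that
\begin{equation}\label{R1}
\xi_j-y_{j+1}=\tau(\xi_{j+1}-y_j),\qquad 0\le j<m .
\end{equation}
For $m\ge3$ the staircase has one of three types:
\begin{itemize}
\item \emph{Schur}: $\tau=0$, that is, $\xi_j=y_{j+1}$ for $j<m$;
\item \emph{monomial}: $\xi_j=y_j$ for all $j$;
\item \emph{conic}: neither of these holds, and $\xi$ and $y$ are $\Psi$-sequences for the same $\Psi$.
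\end{itemize}
The type is determined by the last three columns of the staircase.
\end{prop}

\begin{proof}
For $0\le b\le a\le m$ put $d=a-b+1$. We construct a symmetric polynomial $F_{b,a}(x,y)=x^d+\cdots$ of total degree $d$ that vanishes at $(\xi_i,y_j)$ for $b\le j\le i\le a$. Counting roots shows that any such polynomial satisfies
\begin{equation}\label{sides}
F_{b,a}(x,y_b)=\prod_{i=b}^a(x-\xi_i),\qquad F_{b,a}(x,\xi_a)=\prod_{j=b}^a(x-y_j).
\end{equation}
For $a=m$, take $P_{(d)}$ of the window at level $b$. To decrease $a$, define $F_{b,a-1}$ by
\[
(x-\xi_a)(y-\xi_a)F_{b,a-1}=(x-y_b)(y-y_b)F_{b+1,a}-(\xi_a-y_b)F_{b,a}.
\]
The right side is symmetric and vanishes for $y=\xi_a$ by \eqref{sides}. So $F_{b,a-1}$ is a polynomial, and it has the required properties.

The same identity shows that $F_{b,a-1}$ and $F_{b+1,a}$ have equal top homogeneous components. So the coefficient $\kappa_d$ of $x^{d-1}y$ in $F_{b,a}$ depends only on $d$. Comparing the coefficients of $x^{d-1}$ in \eqref{sides} gives
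\begin{equation}\label{sum}
\sum_{j=b}^a(\xi_j-y_j)=\kappa_d\,(\xi_a-y_b).
\end{equation}
For $d=2$ this is \eqref{R1}, with $\tau=\kappa_2-1$.

Suppose $\tau\ne0$, and put $z_j=\xi_j-y_j$, $w_j=\xi_{j+1}-y_j$ and $D_j=\xi_{j+1}-y_{j-1}$. Then $w_{j-1}+w_j=z_j+D_j$, and \eqref{R1} reads $z_j+z_{j+1}=(1+\tau)w_j$. The case $d=3$ of \eqref{sum} becomes $\tau(z_j+D_j)=(\kappa_3-1)D_j$. Thus $z_j=sD_j$ for $0<j<m$, with a constant $s$.

If $s=0$, then \eqref{R1} for $j=1$ gives $\tau=-1$, and the staircase is monomial. Otherwise put $\beta=(1+\tau)(1+s)/s-2$. The relations above give
\[
z_{j-1}+z_{j+1}=\beta z_j,\qquad w_{j-1}+w_{j+1}=\beta w_j .
\]
By the first equation, $\xi_{j-1}-\beta\xi_j+\xi_{j+1}=y_{j-1}-\beta y_j+y_{j+1}$. By the second, this number $\gamma$ does not depend on $j$. So $\xi$ and $y$ are sequences for two conics that differ at most in $\varrho$. Their values at $(\xi_1,y_1)$ are $(\xi_0-y_1)(\xi_2-y_1)$ and $(\xi_1-y_0)(\xi_1-y_2)$, which agree by \eqref{R1}. Hence the conics coincide.

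Finally, $\tau$ and $s$ are determined by any three consecutive columns.
\end{proof}

\begin{lemma}\label{pure}
Suppose that for every $c$ there is an integer $o_c$ such that $g(j,c+1)=g(j-o_c,c)$ for all large $j$. Then $o_c\in\{0,1\}$, and $o_c$ does not depend on $c$.
\end{lemma}

\begin{proof}
The set $S_1[c+1,m]$ is $S_1[c,m]$ with the single element $\xi_c^{(m)}$ removed. This gives $o_c\in\{0,1\}$. For large $m$, the element $\xi_c^{(m)}$ is constant if $o_c=0$, and equals $g(m,c)$ if $o_c=1$.

So if $o_c\ne o_{c+1}$, one of $\xi_c^{(m)},\xi_{c+1}^{(m)}$ is eventually constant and the other takes infinitely many values. But by Proposition~\ref{stair}, for large $m$ this pair is $(y_{c+1},y_{c+2})$ or $(y_c,y_{c+1})$, or it lies on the conic determined by $y_0,\dots,y_3$. This is a contradiction.
\end{proof}

\section{Proof of Theorem A}

In the tree of a nested system, $\om_j(1,1)$ equals $\om_j(1,0)$ or $\om_j(0,0)$. In the first case $\ve_{j+1}$ is attached at $v_j$. In the second it is attached at the same vertex as $\ve_j$.

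We begin with three rows $f(a,b)$, $g(b,c)$, $y_c$. The two upper rows with tail $c$ give staircases
\[
U_c^a=(\xi_j^{(a)},g(j,c))_{c\le j\le a},
\]
in which $\xi_j^{(a)}$ does not depend on $c$. The two lower rows give staircases $V^b=(\eta_j^{(b)},y_j)_{0\le j\le b}$.

In the tree at level $c$, the pairs at the common vertex of $\ve_1$ and $\ve_2$ are $(\xi^{(c+1)}_{c+1},\xi^{(c+1)}_c)$ and $(g(c,c),g(c+1,c))$. The pairs at the common vertex of $\ve_2$ and $\ve_3$ are $(\eta^{(c+1)}_{c+1},\eta^{(c+1)}_c)$ and $(y_c,y_{c+1})$. So Lemma~\ref{tree}(a) gives
\begin{equation}\label{slopes}
\text{slope of }U_c^{c+1}=\text{slope of }V^{c+1}.
\end{equation}

\begin{prop}\label{three}
In a perfect nested system in three variables, all the staircases $U_0^a$ and $V^b$ with $a,b\ge1$ have the same slope $\tau$. If $\tau\ne0$, one of the following holds.
\begin{enumerate}
\item[(i)] $g(b,c)$ does not depend on $c$.
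\item[(ii)] For an affine map $\ph$ of slope $\tau$ we have $g(b,c)=\ph^{b-c}(g(0,0))$, $y_c=\ph^c(y_0)$, and $\xi^{(a)}_j=\ph(\xi^{(a)}_{j+1})$ for all $j<a$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $c$, and choose infinitely many $a$ for which the types of $U_c^a$ and $U_{c+1}^a$ are constant. If neither type is conic, both $g(\cdot,c)$ and $g(\cdot,c+1)$ are shifts of $\xi^{(a)}$. If one type is conic, both are $\Psi$-sequences from the index $c+2$ on, for the same $\Psi$, and Lemma~\ref{conic}(a) applies. In either case Lemma~\ref{pure} provides $o\in\{0,1\}$, independent of $c$, such that
\begin{equation}\label{shift}
g(j,c+1)=g(j-o,c)\quad\text{for large }j .
\end{equation}
If both types are conic, then \eqref{shift} holds for all $j>c$, again by Lemma~\ref{conic}(a).

\smallskip\noindent
{\bf Case 1: $o=0$.} Choose an infinite set $A$ on which the type of $U_0^a$ is constant. For each $c$ and large $a\in A$, the staircase $U_c^a$ has the same last three columns as $U_0^a$, hence the same type.

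If this type is conic or monomial, $g(b,c)$ does not depend on $c$. Then the $V^b$ extend one another and have one slope $\tau$. By \eqref{slopes} every $U_0^a$ has slope $\tau$, so $\tau\ne0$ and (i) holds.

If the type is Schur, then $g(j,c)=\xi_{j-1}^{(a)}$ does not depend on $c$ as long as $c<j$. So $U_{a-1}^a$ has slope $0$ for $a\in A$, and by \eqref{slopes} so does $V^a$. That is, $\eta_c^{(a)}=y_{c+1}$ for $c<a$. Since $g(j,c)=g(j,c+1)$ for $j>c+1$, the element $\eta_c^{(b)}$ does not depend on $b>c$. Hence every $V^b$ has slope $0$. By \eqref{slopes}, $\xi_c^{(c+1)}=g(c+1,c)=g(c+1,0)$, so every $U_0^{c+1}$ has slope $0$ as well.

\smallskip\noindent
{\bf Case 2: $o=1$.} For $c\ge2$ and large $a$, the staircase $U_c^a$ is conic. Otherwise $\xi^{(a)}_{a-1}$ would equal $g(a-c,0)$ or $g(a-c-1,0)$, against non-degeneracy. So $g(b,c)=g_{b-c}$ for $c\ge2$, where $(g_m)$ is a $\Psi$-sequence. Then $\eta_c^{(b)}=g_{b-c}$ for $c\ge2$, so $V^b$ is conic for large $b$. Hence $y$ is a $\Psi$-sequence too.

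For large $c$, the three edges of the tree at level $c$ meet at one vertex. Their pairs there are
\begin{equation}\label{collinear}
(\xi^{(c+1)}_{c+1},\xi^{(c+1)}_c),\qquad(g_0,g_1),\qquad(y_c,y_{c+1}).
\end{equation}
These are distinct collinear points of $\Psi$, so they lie on a component, the graph of an affine map $\ph$.

If $\ph$ had slope $-1$, the components would be parallel. Then $\ph$ would not depend on $c$, and $y_{c+2}=y_c$. So the slope is not $-1$, and $\ph^2\ne\mathrm{id}$ because $g_1\ne g_0$. The point $(g_0,g_1)$ lies on only one component, since $g_2\ne g_0$. Thus $\ph$ does not depend on $c$. By Lemma~\ref{conic}(c), $g$ and $y$ are forward orbits of $\ph$, and $\xi_j^{(a)}=\ph(\xi_{j+1}^{(a)})$ for large $a$ and $2\le j<a$.

It follows that $U_0^a$ and $U_1^a$ are conic for large $a$. Otherwise $\xi^{(a)}$ would be a shift of $g$ at large indices, and we would have $\xi_{j+1}^{(a)}=\ph(\xi_j^{(a)})=\xi_{j-1}^{(a)}$. So \eqref{shift} holds for all $j>c\ge0$, and $g(b,c)=\ph^{b-c}(g(0,0))$.

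The points \eqref{collinear} are therefore collinear for every $c\ge0$, which gives $\xi_c^{(c+1)}=\ph(\xi_{c+1}^{(c+1)})$. So $U_0^{c+1}$ has the slope of $\ph$, and \eqref{R1} gives (ii).
\end{proof}

Now let $n\ge4$. Apply Proposition~\ref{three} to the windows formed by the rows $i-1,i,i+1$ with zero tail, for $2\le i<n$. Consecutive windows share a family of staircases, so $\tau$ is the same for all of them.

\subsection*{The case $\tau=0$}
Put $Z(i,a)=S_i[0,a]\cup\{\om_k(\varnothing):k>i\}$. For $i<n$ we have
\[
S_i[b,a]=\{\om_{i+1}(j,0):b<j\le a\}\cup\{\om_i(a,a)\}.
\]
For $a\ge1$, the element $\om_i(a,a)$ differs from all $\om_k(\varnothing)$ with $k>i$, by \eqref{nd}. By descending induction on $i$, the union defining $Z(i,a)$ is therefore disjoint, and $|Z(i,a)|=a+1+n-i$. The displayed formula gives $Z(i+1,a)\subset Z(i,a)$ and $S_i[b,a]=Z(i,a)\setminus Z(i+1,b)$. This is a flag system.

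\subsection*{The case $\tau\ne0$}
Suppose that two consecutive windows fall under different alternatives of Proposition~\ref{three}, and consider the tree of their four rows. Either $\ve_1,\ve_2,\ve_3$ meet at a vertex and $\ve_4$ is attached at $v_3$, or $\ve_2,\ve_3,\ve_4$ meet at $v_2$ while $\ve_1$ meets the other end of $\ve_2$. Both contradict Lemma~\ref{tree}(b). So the same alternative holds for all windows.

Suppose it is (ii). Consecutive windows share a row sequence, so they have the same $\ph$, and the rows $i\ge2$ are as in \eqref{string}. With $\zeta_a=\xi_a^{(a)}$ we have
\[
S_1[b,a]=\{\ph^k(\zeta_a):0\le k\le a-b\}.
\]
All the $\zeta_a$ lie in one infinite orbit of $\ph$. So $S_1[0,a-1]\subset S_1[0,a]$ forces $\zeta_a=\zeta_{a-1}$ or $\zeta_a=\ph^{-1}(\zeta_{a-1})$. Let $E$ be the set of $a$ for which the latter holds. We obtain \eqref{stringS}, and the system is a string system.

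Suppose it is (i). The rows $2,\dots,n$ form a perfect grid $\Omega$ in at least three variables. It is given by one of the formulas \eqref{list}, and not by $c_{j-i}$, since $\tau\neq0$. Use the same formula to define $\Omega(1,j)$. Direct substitution shows that
\begin{align}
\Omega(i,j)-\Omega(i+1,j+1)&=\tau\,\big(\Omega(i,j+1)-\Omega(i+1,j)\big),\label{id1}\\
\Omega(i+1,j+1)-\Omega(i+1,j)&=\theta\,\big(\Omega(i+2,j)-\Omega(i,j+1)\big)\label{id2}
\end{align}
for all $i\ge1$, with a constant $\theta\ne0$. For example, the third formula in \eqref{list} has $\tau=(1-qt)/(q-t)$ and $\theta=t(q-1)/(t^2-q)$.

The tree of the first four rows, with zero tail and at level $c$, is a path. Subtracting the equations \eqref{cubic} at its consecutive interior vertices gives
\begin{align*}
\Omega(2,c+1)-\Omega(2,c)&=\tau'\big(\Omega(3,c)-\xi_{c+1}^{(c+1)}\big),\\
\Omega(3,c+1)-\Omega(3,c)&=\tau'\big(\Omega(4,c)-\Omega(2,c+1)\big).
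\end{align*}
By \eqref{id2}, the second equation gives $\tau'=\theta$, and then the first gives $\xi_{c+1}^{(c+1)}=\Omega(1,c+1)$. Now \eqref{R1} and \eqref{id1} give $\xi_j^{(a)}=\Omega(1,j)$ for all $a\ge1$ and $j\le a$. So the system is the grid $\Omega$, except that the knots of $\varnothing$ and $(1)$ may be interchanged. Theorem~A is proved. \qed

\section{Proof of Theorem B}

\subsection*{Step 1: a single conic}
By Proposition~\ref{exch}, the rows $2,\dots,n$ have the exchange property. So two adjacent ones, with a fixed tail, form a perfect nested system. By (D), its staircases with $m\ge3$ are conic. Hence every row sequence of a row $i\ge3$ is a $\Psi$-sequence for some $\Psi$.

This conic contains no line of slope $\pm1$. Otherwise both components would have that slope, and $z_{j+2}-z_j$ would be constant up to sign, against (N). By Lemma~\ref{conic}(c), two such conics with infinitely many common points coincide.

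Fix $3\le i<n$ and a tail, and put $g(b,c)=\om_i(b,c,\text{tail})$. For fixed $c$ write $g_b=g(b,c)$ and $g'_b=g(b,c+1)$. Let $d_b$ be the one element of $\{g_c,\dots,g_b\}$ missing from $\{g'_{c+1},\dots,g'_b\}$. At each $b>c$ one of two things happens:
\[
\mathsf s:\ g'_b=g_b,\ d_b=d_{b-1};\qquad\qquad \mathsf t:\ g'_b=d_{b-1},\ d_b=g_b .
\]
Any infinite word in $\mathsf s,\mathsf t$ contains one of $\mathsf{ss}$, $\mathsf{tst}$, $\mathsf{ttt}$ infinitely often. Each occurrence gives two consecutive terms of $g'$ that are also consecutive terms of $g$. So $g$ and $g'$ have the same conic.

By Lemmas \ref{conic}(a) and \ref{pure}, $g(b,c)$ depends only on $b$ or only on $b-c$. In the staircases of the rows $i,i+1$, the sequence $\xi$ is then a segment of a row sequence of row $i$, read forward or backward. So these two rows have the same conic. By descending induction, one conic $\Psi$ serves for all row sequences of the rows $i\ge3$.

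Put $R_i(m)=\om_i(m,0,\dots,0)$. Repeated exchanges show that every value of row $i$ is a term of $R_i$. By Lemma~\ref{conic}(a),
\[
\om_i(j,\nu)=R_i\big(j-\nu_1+o(\nu)\big),\qquad o(\varnothing)=0 .
\]
We have shown that, for fixed $\nu_2,\nu_3,\dots$, either $o(\nu)-\nu_1$ or $o(\nu)$ is independent of $\nu_1$. We call these cases \emph{straight} and \emph{twisted}.

\subsection*{Step 2: a forbidden configuration}
In the tree of a window contained in the rows $3,\dots,n$, all pairs lie on $\Psi$. We claim:
\begin{quote}
$(*)$ If both ends of an edge are interior, then the line through the pairs at either end is not a component of $\Psi$.
\end{quote}
Suppose one of these lines is a component, the graph of $\ph$. The edge has the pair $(a,\ph(a))$ at that end and $(\ph(a),a)$ at the other. The line at the other end has the same slope. It is not the graph of $\ph$, because $a$ has an infinite orbit. So its two or more pairs lie on the graph of $\ph^{-1}$. Then $\ph$ has slope $\pm1$, which was excluded in Step~1.

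\subsection*{Step 3: induction on the rows}
We show, for $i=n-1,\dots,3$, that the rows $i,\dots,n$ form a grid or have the \emph{difference form} $\om_k=R_k(\la_k-\la_{k+1})$. In the second case, if $i\le n-2$, we also show that the $R_k$ are forward orbits of one affine map $\ph$. Together with \eqref{list}, this proves the theorem. The case $i=n-1$ follows from Step~1. Let $3\le i\le n-2$, and write $R=R_i$.

\smallskip\noindent
{\bf Case 1: the rows below $i$ form a grid.} Let $k\ge i+2$ and $\la_k>\la_{k+1}$, and let $\nu'$ be the tail $\nu$ with $\la_k$ lowered by one. The exchange property gives
\[
\{\om_i(j,\nu):j\le a\}\subset\{\om_i(j,\nu'):j\le a\}
\]
for every $a$, and both sets have the same size. So $\om_i$ depends only on $\la_i$ and $\la_{i+1}$. If it is straight, we have a grid.

Suppose it is twisted. At the levels $c=0,1$, the tree of the rows $i,i+1,i+2$ is a path with middle edge $\ve_2$. Its slope is the same at both levels, by \eqref{R1} for the two lower rows. So the line at $v_0$ is the same at both levels. It contains $(R(0),R(1))$ and the two points $(R_{i+1}(c),R_{i+1}(c+1))$. These are three points of $\Psi$, which contradicts $(*)$.

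\smallskip\noindent
{\bf Case 2: the rows below $i$ have the difference form.} In the tree of a window starting at row $i$, all the other edges are then attached at the ends $v_0,v_1$ of $\ve_1$.

We first find $\ph$ for the rows below $i$. If $i<n-2$, it is given by induction. Let $i=n-2$, $g=R_{n-1}$ and $y=R_n$, and consider the trees at the levels $c=0,1$. If in one of them $\ve_2$ and $\ve_3$ are attached at the same vertex, the three pairs there span a component of $\Psi$. Then $g$ and $y$ are forward orbits of the corresponding $\ph$.

Otherwise
\[
\{o(c+1,c),\,o(c+1,c+1)\}=\{o(c,c),\,o(c,c)+1\},\qquad c=0,1 .
\]
Exchanging the last coordinate of the knot with $(\la_{n-2},\la_{n-1},\la_n)=(2,2,1)$ shows that $o(2,1)-o(1,0)\in\{0,1\}$. Also $o(2,1)-o(1,1)\in\{0,1\}$. Since $\{o(1,0),o(1,1)\}=\{0,1\}$, we get $o(2,1)=1$. Two possibilities remain.
\begin{itemize}
\item $o(1,0)=1$ and $o(1,1)=0$. The pairs at $v_1$ are the same at both levels, so the slopes agree. The line at $v_0$ then contains $(R(0),R(1))$, $(y_0,y_1)$ and $(y_1,y_2)$.
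\item $o(1,0)=0$ and $o(1,1)=1$. The pairs at $v_1$ are $(R(c+1),R(c))$ and $(y_c,y_{c+1})$, so the slopes agree by Lemma~\ref{conic}(b). The line at $v_0$ then contains $(g_0,g_1)$, $(R(0),R(1))$ and $(R(1),R(2))$.
\end{itemize}
Both contradict $(*)$. So $\ph$ exists.

Now take the window formed by the rows $i,\dots,k$, where $k\ge i+2$, with any tail and at any level $c$. The pairs of $\ve_2,\ve_3,\dots$ at their points of attachment lie on the graph of $\ph$. So does the pair of $\ve_1$ at one of its two ends. By $(*)$, the edges $\ve_2,\ve_3,\dots$ are therefore all attached at the same vertex.

This vertex is not $v_1$. Otherwise, add the row $i-1$ to the window. The new tree has non-zero slope, and the edge of row $i$ joins a vertex of degree at least $3$ to another interior vertex. This contradicts Lemma~\ref{tree}(b).

So all these edges are attached at $v_0$. Consequently $R$ is a forward orbit of $\ph$, and
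\[
o\big(\nu+(1^l)\big)=o(\nu)\qquad\text{for }\nu=(c^{\,k-i},\la_{k+1},\dots,\la_n),\quad 1\le l\le k-i .
\]
Taking $k=i+2$ and $l=1$ shows that row $i$ is twisted for every tail. Thus $o$ does not depend on $\la_{i+1}-\la_{i+2}$. Taking $l=k-i$ shows that $o$ does not depend on $\la_k-\la_{k+1}$ once the preceding differences are zero. Reducing the differences to zero one after another gives $o\equiv0$. So row $i$ has the difference form, and Theorem~B is proved. \qed

\appendix
\section{Perfect systems outside the lists}

In these examples the characteristic is zero and the parameters are algebraically independent.

\subsection{Three variables}
The nested system
\[
\wh\la=(c_1-\la_1+\la_2,\ c_2-\la_2,\ c_3+\la_3)
\]
has the same knots with $\la_1\le a$ as the grid $(c_1-a+\la_1,\ c_2-\la_2,\ c_3+\la_3)$. This grid is of the last form in \eqref{list}, with $\epsilon=1$ and $\epsilon'=-1$. So the system is perfect by Lemma~\ref{first}, and Theorem~A fails for $n=3$.

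\subsection{The first two rows}
Let the rows $2,\dots,n$ form a string system with parameters $a_2,\dots,a_n$ and any set $E$. Put $\om_1=h_{\la_1}-\om_2-\dots-\om_n$, where $h_0,h_1,\dots$ are further parameters.

Let $G$ be Korotkikh's polynomial in $n$ variables of index $(\mu_2,\mu_2,\mu_3,\dots,\mu_n)$, with $a_2$ replaced by $\ph^{-p(\mu_2-1)}(a_2)$. It vanishes on $\ell_\nu$ if $\nu_1<\mu_2$, by \eqref{line} and \eqref{stringS}. If $\nu_k<\mu_{k+1}$ for some $k\ge2$, it vanishes on $\ell_\nu$ because it vanishes identically in $x_1$ and $x_2$ there. So the polynomials
\[
P_\mu=G\prod_{\mu_2\le j<\mu_1}(e_1-h_j)
\]
satisfy \eqref{perf}. This perfect system satisfies (D) and (N). Its first row contains an arbitrary sequence and its second row an arbitrary set $E$.

\subsection{Rows with common values}
Let $\om_i(\la)=t^{\#\{k>i:\,\la_k=\la_i\}}\,y_{\la_i}$. Consider the factorial Hall--Littlewood polynomials
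\[
\sum_{w\in S_n}w\Big[\prod_i\prod_{j<\mu_i}(x_i-y_j)\prod_{i<k}\frac{x_i-tx_k}{x_i-x_k}\Big],
\]
whose vanishing property is due to Nakagawa and Naruse \cite{NN}. A term is non-zero at $\wh\la$ only if every $t^ly_j$ precedes $t^{l+1}y_j$ and every $y_j$ occupies a position $i$ with $\mu_i\le j$. This forces $\mu\subset\la$. The system is thus triangular and perfect, and it satisfies (N). Since $\om_3$ depends on $\la_5$, Theorem~B fails without (D).

\subsection{Knots that are not triangular}
We apply to the Macdonald case the substitution that Abe and Matsumura \cite{AM} used for Schur polynomials. Let $I_\mu(x;b)$ be the interpolation polynomial of the grid $bq^jt^i+q^{-j}t^{-i}$. By the tableau formula \cite[(3.9)]{Ok}, it has total degree $|\mu|$ in $x$ and $b$. Put
\[
\om_i(\la)=b_\la q^{\la_i}t^i+q^{-\la_i}t^{-i},\qquad
b_\la=\frac{s\sum_iq^{-\la_i}t^{-i}}{1-s\sum_iq^{\la_i}t^i}.
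\]
Then $b_\la=s\,e_1(\wh\la)$, so the polynomials $P_\mu=I_\mu(x;se_1(x))$ satisfy \eqref{perf}. They are non-zero at $\wh\mu$ because $b_\mu$ is transcendental over $\mathbb Q(q,t)$. So this system is perfect.

When only $\la_1$ varies, $\sum_i\om_i^2$ is a quadratic polynomial in $\sum_i\om_i$ with leading coefficient
\[
\Big(1-s\sum_{i\ge2}q^{\la_i}t^i\Big)^2+s^2\sum_{i\ge2}q^{2\la_i}t^{2i}.
\]
For $n\ge2$ this depends on $(\la_2,\dots,\la_n)$, whereas in a triangular system it always equals $1$. A degree-preserving automorphism of the algebra of symmetric polynomials changes all these coefficients by one invertible affine map. Hence no such automorphism makes this system triangular.

\end{document}
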